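\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{\lambda}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Il}{\I_\lm}
\newcommand{\Jl}{\J_\lm}
\newcommand{\Tl}{\T_\lm}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\gr}{gr}

\title{Minimal generating sets for the ideals of nilpotent conjugacy classes and for De Concini--Procesi ideals in every characteristic}
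\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Jl$ be the ideal of the closure of a conjugacy class of nilpotent matrices, and let $\Il$ be the ideal of its schematic intersection with the diagonal matrices. Weyman proved in characteristic $0$ that $\Jl$ is generated by equations proposed by Tanisaki. We prove this over every field. We then give explicit minimal generating sets of both $\Il$ and $\Jl$, for every partition and in every characteristic. The characteristic affects only which coefficients of the characteristic polynomial are needed, and we determine these exactly.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p\ge0$. Let $\lm$ be a partition of $n$, with conjugate $\mu=(\mu_1,\ldots,\mu_m)$, $m=\lm_1$. Denote by $C_\lm$ the class of nilpotent $n\times n$ matrices over $\overline K$ with Jordan blocks of sizes $\mu_1,\ldots,\mu_m$. Let $X$ be the generic matrix, and $\Jl\subseteq K[X]$ the ideal of polynomials vanishing on $C_\lm$. Restricting $\Jl$ to the diagonal matrices gives the \emph{De Concini--Procesi ideal} $\Il\subseteq K[x_1,\ldots,x_n]$.

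In characteristic $0$, generators of $\Il$ were found by De Concini and Procesi~\cite{DP} and by Tanisaki~\cite{T}. Tanisaki conjectured that certain coefficients of the minors of $t-X$ generate $\Jl$, and Eisenbud and Saltman~\cite{ES} extended the conjecture to rank varieties. Weyman~\cite{W1} proved both statements and proposed a minimal generating set. Biagioli, Faridi and Rosas~\cite{BFR} shortened Tanisaki's list for $\Il$, disproved Weyman's proposal, and asked for minimal generating sets of both ideals. Their sets for $\Il$ are minimal only for special shapes. Huang~\cite{H} later determined the representations of $GL(n)$ that minimally generate $\Jl$, again in characteristic $0$.

Much less was known in positive characteristic. Square-zero matrices were treated by Strickland~\cite{S} and Weyman~\cite{W2}. Muthiah, Weekes and Yacobi~\cite{MWY} found the ideal of the variety $X^e=0$, which proved a conjecture of Pappas and Rapoport.

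In this paper we settle these problems for all $\lm$ and all $K$. We first show that Tanisaki's equations generate $\Jl$ over every field (Theorem~\ref{t:generation}). Our main result, Theorem~\ref{t:main}, then gives minimal generating sets. To describe them, put
\[
b_k=\mu_1+\cdots+\mu_k-k+1,
\]
and call $k$ \emph{steep} if $b_k\ge k\mu_k$. Let $\beta_k=b_k$ if $k$ is steep, and $\beta_k=b_k-1$ otherwise. Let $q(j)$ be the largest power of $p$ dividing $j$, with $q(j)=1$ if $p=0$. Then $\Il$ is minimally generated by
\begin{itemize}
\item the elementary symmetric polynomials $e_j(x_1,\ldots,x_n)$ such that $j\le\beta_k$ for some $1\le k\le\min(q(j),m)$;
\item the complete symmetric polynomials $h_{b_k}(x_{a_1},\ldots,x_{a_k})$, where $k<m$ is steep, $a_1<\cdots<a_k$, and $a_i\ge2i$ for all $i$.
\end{itemize}
The answer for $\Jl$ has the same form, with coefficients of the characteristic polynomial in place of the $e_j$, and coefficients of minors of $(1-zX)^{-1}$ in place of the $h_{b_k}$. For $\Jl$ in characteristic $0$ we recover Huang's theorem, with explicit polynomials. To our knowledge the result for $\Il$ is new even in characteristic $0$.

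The idea of reaching $\Jl$ in positive characteristic through affine Schubert varieties was put forward by Kreiman, Lakshmibai, Magyar and Weyman~\cite{KLMW}, and is also used in~\cite{MWY}. Our main tool is a linear map from partially symmetric polynomials to Krylov determinants. It controls the linear equations of these Schubert varieties, and it also transfers minimality between $\Jl$ and $\Il$.

Section~\ref{s:tools} fixes notation and recalls some facts on ballot sets. In Section~\ref{s:krylov} we study Krylov determinants, and in Section~\ref{s:generation} we prove that Tanisaki's equations generate $\Jl$. Section~\ref{s:reduction} states the main theorem and proves it modulo the invariants, which are treated in Section~\ref{s:invariants}. Section~\ref{s:examples} contains examples, and extends Theorem~\ref{t:generation} to arbitrary conjugacy classes and to rank varieties.

\section{Basic tools}\label{s:tools}

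All our generators have integer coefficients, so we may and do assume that $K$ is algebraically closed. Write $P=K[X]$, $R=K[x_1,\ldots,x_n]$ and $[n]=\{1,\ldots,n\}$. In either ring, $\m$ is the ideal generated by the variables. For $S\subseteq[n]$, the polynomials $e_r(S)$ and $h_r(S)$ are taken in the variables $x_i$, $i\in S$, and $e_r=e_r([n])$. Let $\sigma_r\in P$ be the sum of the principal $r\times r$ minors of $X$, and write $(\sigma)=(\sigma_1,\ldots,\sigma_n)$ and $(e)=(e_1,\ldots,e_n)$. With $\mu_k=0$ for $k>m$, set
\[
d_k=d_k(\lm)=\sum_{i>k}\mu_i=\sum_i\max(\lm_i-k,0)\qquad(k\ge0).
\]
Thus $b_k=n-k-d_k+1$, and $1=b_0\le b_1\le\cdots\le b_m=n-m+1$.

\begin{definition}[Tanisaki's equations]
The ideal $\Tl\subseteq P$ is generated by the coefficients of $t^i$, $i<d_k$, in the minors of size $n-k$ of $t-X$, for $0\le k<m$.
\end{definition}

For a matrix in $C_\nu$, the greatest common divisor of these minors is $t^{d_k(\nu)}$. Since the closure order on nilpotent classes is the dominance order, the zero set of $\Tl$ is $\overline C_\lm$. We define $\Il$ as the restriction of $\Tl$ to diagonal matrices, which is Tanisaki's presentation. By Theorem~\ref{t:generation} this agrees with the definition in the introduction.

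For $A,B\subseteq[n]$ of equal size, let $h_r(A|B)$ be the coefficient of $z^r$ in the minor of $(1-zX)^{-1}$ with rows $A$ and columns $B$. Let $g_r(A|B)$ be the coefficient of $z^r$ in the minor of $1-zX$ obtained by deleting the rows $B$ and the columns $A$. Jacobi's identity for the minors of an inverse gives
\begin{equation}\label{e:jacobi}
g_r(A|B)\equiv\pm h_r(A|B)\mod(\sigma).
\end{equation}
For $0\le k\le m$ put
\[
\T_k=(\sigma)+\big(h_r(A|B)\ :\ |A|=|B|=i\le k,\ r\ge b_i\big).
\]
By (\ref{e:jacobi}) we have $\Tl=\T_{m-1}=\T_m$. On diagonal matrices $h_r(A|A)$ becomes $h_r(A)$, and $h_r(A|B)$ vanishes for $A\ne B$. Hence
\begin{equation}\label{e:I}
\Il=(e)+\big(h_r(A):|A|\le m,\ r\ge b_{|A|}\big)
=\big(e_r([n]\setminus A):|A|\le m,\ r\ge b_{|A|}\big).
\end{equation}
As in~\cite[Section 2]{BFR}, the two presentations are related by the identity
\begin{equation}\label{e:eh}
e_r([n]\setminus A)=\sum_{i=0}^r(-1)^ih_i(A)\,e_{r-i}.
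\end{equation}

A subset $D$ of a finite set $W$ of integers is \emph{ballot} if it contains at most half of every initial segment of $W$. If $|W|=N\ge2k$, there are $\binom Nk-\binom N{k-1}$ ballot subsets of size $k$. The next lemma is a known fact on inclusion matrices (compare~\cite{Fr}); we include a proof.

\begin{lemma}[Ballot sets]\label{l:ballot}
Let $|W|=N$ and $d\ge0$.
\begin{enumerate}
\item For $D\subseteq W$, the polynomial $e_d(W\setminus D)$ is a linear combination of the $e_d(W\setminus D')$ with $D'$ ballot and $|D'|\le|D|$.
\item If $c\le\min(d,N-d)$, the $\binom Nc$ polynomials $e_d(W\setminus D)$ with $D$ ballot and $|D|\le c$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
1. View the coefficients of $e_d(W\setminus D)$ as a function on the $d$-subsets $F$ of $W$. This function is $y_D=\prod_{w\in D}y_w$, where $y_w(F)$ is $0$ if $w\in F$ and $1$ otherwise. If $D$ is not ballot, some initial segment of $W$ consists of $r$ elements of $D$ and $r-1$ others. Call these two sets $D_0$ and $C$. The function
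\[
\sum_{D_1\subseteq W\setminus C,\ |D_1|=r}y_{D_1}=\binom{N-d-\sum_{w\in C}y_w}{r}
\]
depends only on the $y_w$ with $w\in C$, so it is a combination of the $y_{C'}$ with $C'\subseteq C$. Multiply this relation by $y_{D\setminus D_0}$. The result expresses $y_D$ through functions $y_{D'}$, where $D'$ is smaller than $D$, or has the same size and a larger sum. We conclude by induction.

2. Suppose there is a relation. Among the sets of largest size occurring in it, choose $D=\{a_1<\cdots<a_i\}$ with the smallest sum. Let $c_r$ be the $r$-th element of $W\setminus D$, so that $c_r<a_r$. Apply $\prod_r(1-\tau_r)$, where $\tau_r$ exchanges $x_{a_r}$ and $x_{c_r}$. This kills $e_d(W\setminus D')$ unless $D'$ contains exactly one element of each pair $\{a_r,c_r\}$. So only the term of $D$ survives. It becomes $\prod_r(x_{c_r}-x_{a_r})$ times $e_{d-i}$ of the other $N-2i$ variables, which is nonzero.
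\end{proof}

\section{Partially symmetric polynomials and Krylov determinants}\label{s:krylov}

Let $\alpha\in\N^N$ have sum $n$, where $0\in\N$. Divide $x_1,\ldots,x_n$ into consecutive blocks of sizes $\alpha_1,\ldots,\alpha_N$, and let $R_\alpha$ be the ring of polynomials symmetric in each block. For $S\subseteq[N]$ put $f_S(t)=\prod(t-x)$, where $x$ runs over the blocks indexed by $S$. Let $\I_{\lm,\alpha}\subseteq R_\alpha$ be generated by the coefficients of $t^i$, $i<d_k$, in the $f_S$ with $|S|=N-k$, for $0\le k\le N$. Thus $\I_{\lm,(1^n)}=\Il$. Let $M_{\lm,\alpha}$ be the number of $0$--$1$ matrices with row sums $\lm$ and column sums $\alpha$.

Over $\mathbb C$ the quotients $R_\alpha/\I_{\lm,\alpha}$ are the rings studied by Brundan and Ostrik~\cite{BO}. We need a bound on their dimension in every characteristic. Its proof uses a filtration in the manner of~\cite{BO,GP}.

\begin{proposition}[A dimension bound]\label{p:span}
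We have $\dim R_\alpha/\I_{\lm,\alpha}\le M_{\lm,\alpha}$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Put $Q=R_\alpha/\I_{\lm,\alpha}$, $a=\alpha_N$ and $\alpha'=(\alpha_1,\ldots,\alpha_{N-1})$. Write $f_{\{N\}}=\sum y_ct^{a-c}$, where $y_0=1$ and $y_c=0$ for $c\notin[0,a]$. Then $R_\alpha=R_{\alpha'}[y_1,\ldots,y_a]$.

Write the monomials in $y_1,\ldots,y_a$ as $y_\gamma=y_{\gamma_0}y_{\gamma_1}\cdots$, where $a\ge\gamma_0\ge\gamma_1\ge\cdots$ is eventually zero. Order them first by the weight $\sum\gamma_r$, and then lexicographically with $y_a>\cdots>y_1$. The quotient
\[
Q_\gamma=\sum_{\gamma'\ge\gamma}y_{\gamma'}Q\Big/\sum_{\gamma'>\gamma}y_{\gamma'}Q
\]
is a cyclic $R_{\alpha'}$-module, and $\dim Q=\sum_\gamma\dim Q_\gamma$. The numbers $u_r=a-\gamma_r+r$ increase strictly, and their complement $\Gamma$ in $\N$ has $a$ elements. The map $\gamma\mapsto\Gamma$ is a bijection onto the $a$-subsets of $\N$.

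Fix $S\subseteq[N-1]$ of size $N-1-k$. In $Q[t]$ we have $f_S=t^{d_{k+1}}\sum_sw_st^s$ for some $w_s$, and $t^{d_k}$ divides $f_Sf_{\{N\}}$. Therefore
\[
\sum_{s\ge0}y_{a-u+s}\,w_s=0\qquad(0\le u<\mu_{k+1}).
\]
Suppose that $u_i<\mu_{k+1}$. Combine the equations for $u=u_0,\ldots,u_i$, using the cofactors of the last column of $(y_{\gamma_r-r+s})_{0\le r,s\le i}$. This gives
\[
\Delta_iw_i+\sum_{s>i}\Delta_sw_s=0,
\]
where $\Delta_i$ is the determinant of that matrix and $\Delta_s$ has weight $\gamma_0+\cdots+\gamma_i+s-i$. The smallest monomial of $\Delta_i$ is its diagonal term $y_{\gamma_0}\cdots y_{\gamma_i}$. Indeed, in the first row $r$ where another term leaves the diagonal, it picks up a variable of index greater than $\gamma_r$. Multiplying by $y_{\gamma_{i+1}}y_{\gamma_{i+2}}\cdots$, we see that $w_i$ kills $Q_\gamma$.

It follows that $Q_\gamma$ is killed by the coefficients of $t^i$ in $f_S$ for
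\begin{equation}\label{e:newd}
i<d_k-|\Gamma\cap[0,\mu_{k+1})|.
\end{equation}
For $k=0$ the polynomial $f_S$ is monic of degree $n-a$, so $Q_\gamma=0$ unless $\Gamma\subseteq[0,\mu_1)$. In that case let $\lm^\Gamma$ be obtained by subtracting $1$ from $\lm_{u+1}$ for each $u\in\Gamma$ and sorting. The right side of (\ref{e:newd}) is $d_k(\lm^\Gamma)$. By induction, $\dim Q\le\sum_\Gamma M_{\lm^\Gamma,\alpha'}=M_{\lm,\alpha}$.
\end{proof}

From now on $N=n$. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $K^n$, and let $v_1,\ldots,v_n$ be column vectors of new variables.

\begin{definition}[The Krylov map]
Identify $\bigwedge^aK[t]$ with the symmetric polynomials in $a$ variables by sending $p_1\wedge\cdots\wedge p_a$ to $\det(p_r(x_s))/\det(x_s^{r-1})$. This identifies $R_\alpha$ with $\bigotimes_i\bigwedge^{\alpha_i}K[t]$. The linear map $\Phi_\alpha:R_\alpha\to P[v]$ sends $\bigotimes_i(p_{i1}\wedge\cdots\wedge p_{i\alpha_i})$ to the determinant whose columns are the vectors $p_{ir}(X)v_i$, in this order.
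\end{definition}

Let $\Kr\subseteq P$ be the span of the \emph{Krylov determinants} $\det(X^{a_1}\epsilon_{i_1},\ldots,X^{a_n}\epsilon_{i_n})$. It is the sum of the images of the $\Phi_\alpha$, evaluated at $v_i=\epsilon_i$.

\begin{lemma}\label{l:krylov}
For every ideal $\mathfrak a\subseteq P$, the space $\Phi_\alpha^{-1}(\mathfrak aP[v])$ is an ideal of $R_\alpha$. Moreover $\Phi_\alpha(e_rf)=\sigma_r\Phi_\alpha(f)$, and $\Phi_\alpha(\I_{\lm,\alpha})\subseteq\Tl P[v]$.
\end{lemma}

\begin{proof}
Substituting $(1+zX)v_i$ for $v_i$ in $\Phi_\alpha(f)$ has the same effect as multiplying $f$ by $\prod(1+zx)$, taken over the $i$-th block. The coefficients of these products generate $R_\alpha$, which proves the first claim. Making the substitution for all $i$ multiplies each determinant by $\det(1+zX)$, which proves the second.

Let $A\subseteq[n]$ index the variables in some $k<m$ blocks, of which $k'$ are nonempty. Under our identification,
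\[
1\wedge t\wedge\cdots\wedge t^{a-2}\wedge(1-zt)^{-1}\quad\text{corresponds to}\quad z^{a-1}\prod_{s=1}^a(1-zx_s)^{-1}.
\]
Hence $z^{|A|-k'}\sum_r\Phi_\alpha(h_r(A))z^r$ is a determinant with $k'$ columns of the form $(1-zX)^{-1}v_i$, whose other columns do not involve $z$. By Laplace expansion and the Cauchy--Binet formula, $\Phi_\alpha(h_r(A))$ is a $P[v]$-combination of the $h_{r+|A|-k'}(A'|B')$ with $|A'|=|B'|=k'$.

If $r>n-|A|-d_k$, then $r+|A|-k'\ge b_{k'}$. So the ideal $\Phi_\alpha^{-1}(\Tl P[v])$ contains $h_r(A)$. It contains $e_1,\ldots,e_n$, so by (\ref{e:eh}) it contains $e_r([n]\setminus A)$. Up to sign, these are the generators of $\I_{\lm,\alpha}$.
\end{proof}

\begin{corollary}[From $\Il$ to $\Tl$]\label{c:transfer}
The linear map $\Psi:R\to P$ defined by
$\Psi(x_1^{a_1}\cdots x_n^{a_n})=\det(X^{a_1}\epsilon_1,\ldots,X^{a_n}\epsilon_n)$ satisfies
\[
\Psi(e_rf)=\sigma_r\Psi(f),\qquad\Psi(h_r(A))=h_r(A|A),\qquad\Psi(\m\Il)\subseteq\m\Tl.
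\]
\end{corollary}

\begin{proof}
The map $\Psi$ is $\Phi=\Phi_{(1^n)}$ evaluated at $v_i=\epsilon_i$, and the two formulas follow from the preceding proof. If $f\in\Il$, then $\Phi(f)$ is linear in $v_i$ and has coefficients in $\Tl$. We obtain $\Phi(x_if)$ from it by substituting $Xv_i$ for $v_i$, so $\Phi(x_if)$ has coefficients in $\m\Tl$.
\end{proof}

\section{Tanisaki's generating set for $\Jl$ in every characteristic}\label{s:generation}

Our goal in this section is to prove that $\Tl=\Jl$. We may suppose that $n\ge2$. Until the last step we assume that $p>0$.

Let $\OO=K[[t]]$. We view the affine Grassmannian $\Gr$ of $SL_n$ as the $SL_n(K((t)))$-orbit of the lattice $M_\circ=t\OO^n$. Let $Z_\lm\subseteq\Gr$ be the closure of the set of lattices $M\subseteq\OO^n$ for which $t$ has Jordan type $\mu$ on $\OO^n/M$. It is an $SL_n(\OO)$-stable Schubert variety. The largest one, $Z=Z_{(1^n)}$, consists of all sublattices of colength $n$.

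The line bundle $\LL$ on $Z$ with fibre $\bigwedge^n(\OO^n/M)$ is the restriction of the ample determinant bundle of $\Gr$, which we also denote by $\LL$. The elements of $\bigwedge^n_K(K[t]^n)$ define sections of $\LL$ on $Z$, which we call \emph{Pl\"ucker sections}.

Following Lusztig~\cite{L}, the map $X\mapsto(t-X)\OO^n$ identifies the nilpotent cone with the open subset of $Z$ where the section $\epsilon_1\wedge\cdots\wedge\epsilon_n$ is nonzero. Its inverse takes the matrix of $t$ on $\OO^n/M$. In this chart $Z_\lm$ becomes $\overline C_\lm$, and the Pl\"ucker sections become the elements of $\Kr$.

We use the following published results.
\begin{itemize}
\item[(a)] Schubert varieties in $\Gr$ are normal~\cite{Fa}.
\item[(b)] The Demazure variety of a reduced word in the affine Weyl group of $SL_n$ has a Frobenius splitting compatible with all the divisors obtained by omitting one letter~\cite[Proposition 3.4.1]{G}.
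\item[(c)] Unions and intersections of compatibly split subschemes are compatibly split, and hence reduced. A splitting descends along a proper birational morphism onto a normal variety, and the images of compatibly split subvarieties are compatibly split. On a projective variety, sections of an ample line bundle extend from any compatibly split subscheme~\cite[1.1.8, 1.2.1, 1.2.8]{BK}.
\end{itemize}
The proof of the next lemma adapts Ramanathan's argument with the diagonal~\cite{R}.

\begin{lemma}[Linear equations suffice]\label{l:linear}
The restriction $H^0(Z,\LL)\to H^0(Z_\lm,\LL)$ is surjective, and its kernel generates the ideal sheaf of $Z_\lm$ in $Z$.
\end{lemma}

\begin{proof}
For $SL_n(\OO)$-stable Schubert varieties $Y$ and $W$, put
\[
Y*W=\{(gM_\circ,gM):g\in SL_n(K((t))),\ gM_\circ\in Y,\ M\in W\}\subseteq\Gr\times\Gr.
\]
This projective variety is a locally trivial bundle over $Y$ with fibre $W$, so it is normal by (a). Choose $W$ so large that $Z\times Z\subseteq Z*W$.

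The varieties $Z$ and $W$ are indexed by dominant translations, of lengths $\dim Z$ and $\dim W$. Lengths of dominant translations add, so concatenating their reduced words gives a reduced word. Its Demazure variety maps birationally onto $Z*W$. Omitting suitable letters of the first word gives a subvariety with image $Z_\lm*W$. Omitting the second word gives one whose image is the diagonal $\Delta_Z$. By (b) and (c), these two images are compatibly split in $Z*W$. So are their union and their schematic intersection, which is therefore the reduced diagonal $\Delta_{Z_\lm}$. Surjectivity now follows from (c).

Let $r\ge1$, and let $s\in H^0(Z,\LL^{r+1})$ vanish on $Z_\lm$. The section $s$ on $\Delta_Z$ and the zero section on $Z_\lm*W$ glue to a section of $\LL\boxtimes\LL^r$ on the union. Extend it to $Z*W$, and restrict it to $Z\times Z$. The result vanishes on $Z_\lm\times Z$, so it equals $\sum s_i\otimes s_i'$ with each $s_i\in H^0(Z,\LL)$ vanishing on $Z_\lm$. Thus $s=\sum s_is_i'$. For large $r$ such sections $s$ generate the ideal sheaf.
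\end{proof}

The dimensions in the next lemma are familiar from level one Demazure modules; see~\cite{FM} for the link between such modules and Tanisaki's rings in characteristic $0$. We give direct proofs.

\begin{lemma}[Counting sections]\label{l:sections}
We have $\dim H^0(Z_\lm,\LL)\ge\prod_i\binom n{\lm_i}$. Moreover, every element of $H^0(Z,\LL)$ is a Pl\"ucker section.
\end{lemma}

\begin{proof}
Let $\ell=\mu_1$. Over a point $(a_1,\ldots,a_\ell)\in K^\ell$, consider the chains of $K[t]$-modules $K[t]^n=M_0\supseteq\cdots\supseteq M_\ell$ with $(t-a_i)M_{i-1}\subseteq M_i$ and $\dim M_{i-1}/M_i=\lm_i$. They form a tower of Grassmann bundles over $K^\ell$, carrying the line bundle $\bigwedge^n(M_0/M_\ell)$. When the $a_i$ are distinct, the fibre is a product of Grassmannians and the space of sections has dimension $\prod\binom n{\lm_i}$. The fibre over $0$ maps onto $Z_\lm$. This map is birational, with inverse $M_i=t^iM_0+M_\ell$ over the open orbit. The inequality follows from semicontinuity and (a).

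For the second claim let $C=K[t]/(t^n)$. A tuple $v\in C^n$ with at least one unit entry defines a surjection $\OO^n\to C$, and the kernels fill the open orbit of $Z$. The remaining tuples have codimension $n\ge2$. So pulling back embeds $H^0(Z,\LL)$ in the space $\mathcal F$ of polynomials $F$ on $C^n$ with $F(gv)=g(0)^nF(v)$ for all units $g\in C$. This space is the direct sum of its components $\mathcal F_\alpha$ of multidegree $\alpha$ in $v_1,\ldots,v_n$, where $\sum\alpha_i=n$.

By the duality between polynomials and symmetric tensors, each $F\in\mathcal F_\alpha$ has the form
\[
F(v)=\psi\Big(\prod_i\ \prod_{x\text{ in block }i}v_i(x)\Big)
\]
for a unique linear form $\psi$ on the image of $R_\alpha$ in $R/(x_1^n,\ldots,x_n^n)$. Invariance under $g=1+ct$, $c\in K$, shows that $\psi$ kills the multiples of $e_1,\ldots,e_n$. Hence $\dim\mathcal F_\alpha\le\dim H_\alpha$, where $H_\alpha=R_\alpha/(e_1,\ldots,e_n)$.

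On the other hand, specialize $X$ to the matrix of $t$ on $C$. Then the $\Phi_\alpha(f)$ become pullbacks of Pl\"ucker sections. By Lemma~\ref{l:krylov} we obtain a map $H_\alpha\to\mathcal F_\alpha$ whose kernel is an ideal. The ring $H_\alpha$ is a graded Artinian complete intersection. So every nonzero ideal contains its top component, of degree $\sum_{i<j}\alpha_i\alpha_j$. The element
\[
(1\wedge\cdots\wedge t^{\alpha_1-1})\otimes(t^{\alpha_1}\wedge\cdots\wedge t^{\alpha_1+\alpha_2-1})\otimes\cdots
\]
has this degree, and its image takes the value $1$ at $v=(1,\ldots,1)$. The map is therefore injective, hence bijective. Thus the Pl\"ucker sections fill all of $\mathcal F$.
\end{proof}

\begin{theorem}[Tanisaki's equations over any field]\label{t:generation}
For every partition $\lm$ and every field $K$, we have $\Jl=\Tl$.
\end{theorem}

\begin{proof}
Let $p>0$. The nilpotent cone is irreducible of codimension $n$, and the differentials of $\sigma_1,\ldots,\sigma_n$ are independent at a companion matrix. So $(\sigma)$ is a generically reduced complete intersection, and is the ideal of the cone. Lemmas~\ref{l:linear} and~\ref{l:sections} now give
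\[
\Jl=(\sigma)+(\Kr\cap\Jl)P\qquad\text{and}\qquad\Kr/(\Kr\cap\Jl)\cong H^0(Z_\lm,\LL).
\]
Together with Lemma~\ref{l:krylov} and Proposition~\ref{p:span}, this yields
\begin{equation}\label{e:chain}
\begin{split}
\prod_i\binom n{\lm_i}&\le\dim\frac{\Kr}{\Kr\cap\Jl}\le\dim\frac{\Kr}{\Kr\cap\Tl}\\
&\le\sum_\alpha\dim R_\alpha/\I_{\lm,\alpha}\le\sum_\alpha M_{\lm,\alpha}=\prod_i\binom n{\lm_i}.
\end{split}
\end{equation}
Equality holds throughout. Hence $\Kr\cap\Jl\subseteq\Tl$, and $\Jl=\Tl$.

For $p=0$ the theorem is Weyman's~\cite{W1}, and it also follows from the above. If a form $f\in\mathbb Z[X]$ has a power in $\Tl$ over $\mathbb Q$, then $f\in\Tl$ modulo almost all primes. Membership is a finite linear system, so $f\in\Tl$ over $\mathbb Q$. Thus $\Tl$ is radical over $\mathbb Q$, and hence over its extensions.
\end{proof}

\begin{remark}\label{r:dimension}
Equality for $\alpha=(1^n)$ in (\ref{e:chain}) gives the classical formula $\dim R/\Il=n!/\prod\lm_i!$ for $p>0$. We use it in Section~\ref{s:invariants}.
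\end{remark}

\section{Reduction to minimal generating sets}\label{s:reduction}

\begin{definition}[Steep indices and essential degrees]
An index $1\le k\le m$ is \emph{steep} if $b_k\ge k\mu_k$. Put $\beta_k=b_k$ if $k$ is steep, and $\beta_k=b_k-1$ otherwise. With $q(j)$ as in the introduction, the set of \emph{essential degrees} is
\[
E_\lm=\{j\ge1\ :\ j\le\beta_k\text{ for some }1\le k\le\min(q(j),m)\}.
\]
\end{definition}

The index $1$ is always steep, so $E_\lm$ contains $\{1,\ldots,\mu_1\}$, with equality if $p=0$. For $k\ge2$, steepness is equivalent to Huang's inequality $b_k<b_{k-1}+\lfloor(b_{k-1}-1)/(k-1)\rfloor$.

\begin{definition}[Standard pairs]
A pair $(A,B)$ of $k$-subsets of $[n]$ is \emph{standard} if $|A\cap[i]|+|B\cap[i]|\le i$ for all $i$. Equivalently, $A\cap B$ is ballot in the complement of the symmetric difference of $A$ and $B$.
\end{definition}

Fixing $A\setminus B$ and $B\setminus A$ and counting ballot sets, we find $\binom nk^2-\binom n{k-1}^2$ standard pairs when $2k\le n$. This applies to every steep $k<m$, since then $n\ge b_k+k\ge2k$.

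\begin{theorem}[Minimal generating sets for $\Il$ and $\Jl$]\label{t:main}
For every partition $\lm$ and every field $K$, the following are minimal generating sets. Here $k$ runs over the steep indices less than $m$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l}
{\bf Ideal}&{\bf Generators}&{\bf Number}\\
\hline
$\Il$&$e_j$, for $j\in E_\lm$&$|E_\lm|$\\
&$h_{b_k}(A)$, for $A\subseteq[n]$ ballot, $|A|=k$&$\binom nk-\binom n{k-1}$\\
\hline
$\Jl$&$\sigma_j$, for $j\in E_\lm$&$|E_\lm|$\\
&$h_{b_k}(A|B)$, for $(A,B)$ standard, $|A|=k$&$\binom nk^2-\binom n{k-1}^2$
\end{tabular}
\end{center}
\end{theorem}

In this section we prove the theorem modulo the invariants. The first reduction below is a form of the principal reduction of~\cite{BFR}; see also~\cite[Lemma 2]{W2}.

\begin{lemma}[Three reductions]\label{l:reductions}
Let $1\le k\le m$ and $|A|=|B|=k$.
\begin{enumerate}
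\item If $r>b_k$, then $h_r(A|B)\in\T_{k-1}+\m\T_k$.
\item If $k$ is not steep, then $h_{b_k}(A|B)$ is a $P$-combination of the $h_r(A'|B')$ with $|A'|=|B'|=i<k$ and $b_i\le r\le b_k$.
\item If $k$ is steep, then modulo $\T_{k-1}$ the polynomial $h_{b_k}(A|B)$ is a linear combination of those indexed by standard pairs of $k$-subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=(1-zX)^{-1}$.

1. Use $G=1+zGX$ in one column of the minor. The first summand gives zero or, up to sign, a minor of $G$ of size $k-1$. The second gives $z$ times a combination of minors of size $k$, with entries of $X$ as coefficients. Now take the coefficient of $z^r$.

2. Let $F=1+zX+\cdots+(zX)^{\mu_k-1}$. The $k\times k$ minors of $G-F$ are divisible by $z^{k\mu_k}$, so their coefficient of $z^{b_k}$ is zero. Expand the minor with rows $A$ and columns $B$ into products of an $i\times i$ minor of $G$ and a complementary minor of $-F$. The latter has degree at most $(k-i)(\mu_k-1)\le b_k-b_i$ in $z$. The term $i=k$ contributes $h_{b_k}(A|B)$, and the others have the required form.

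3. Let $W$ be the complement of the symmetric difference of $A$ and $B$. Put $D=A\cap B$ and $d=b_k-|A\setminus B|\ge0$. For a $d$-subset $S\subseteq W$, let $u_S$ be the minor of $X$ with rows $A\setminus B$ followed by $S$, and columns $B\setminus A$ followed by $S$. Then
\[
g_{b_k}(A|B)=\pm\sum_{S\subseteq W\setminus D,\ |S|=d}u_S.
\]
Up to sign, this is the image of $e_d(W\setminus D)$ under a linear map that does not depend on $D$. Apply Part 1 of Lemma~\ref{l:ballot} and (\ref{e:jacobi}). The terms with $|D'|<|D|$ lie in $\T_{k-1}$, and the others come from standard pairs.
\end{proof}

\begin{proposition}[Minimal generators modulo the invariants]\label{p:basis}
The polynomials $h_{b_k}(A|B)$ listed in Theorem~\ref{t:main} form a basis of $\Jl/(\m\Jl+(\sigma))$. The listed $h_{b_k}(A)$ form a basis of $\Il/(\m\Il+(e))$.
\end{proposition}

\begin{proof}
The first family spans by Theorem~\ref{t:generation} and Lemma~\ref{l:reductions}. The second spans by restriction to diagonal matrices. By Corollary~\ref{c:transfer}, a relation in the second family gives one in the first. So it is enough to prove that the first is independent.

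Take a nontrivial homogeneous relation, and let $k$ be the largest index occurring in it. The elements of $\Jl$ of degree less than $b_k$ lie in $\T_{k-1}$. So a nontrivial combination of the standard $h_{b_k}(A|B)$ with $|A|=k$ lies in $\T_{k-1}$.

We test this on another conjugacy class, following an idea of Huang~\cite{H}. Let $\nu_1\ge\cdots\ge\nu_{k-1}$ differ by at most one and have sum $\mu_1+\cdots+\mu_{k-1}$. Let $\nu_k=\mu_k+1$. Steepness gives $\nu_{k-1}\ge\nu_k$ if $k>1$. As $k<m$, we can complete $\nu$ to a partition of $n$ with parts equal to $1$. Let $Y$ be nilpotent with Jordan blocks $Y_l$ of sizes $\nu_l$. The first $k-1$ partial sums of $\nu$ are at most those of $\mu$, so $\T_{k-1}$ vanishes at $Y$ and its conjugates.

We have $b_k=\sum_{l\le k}(\nu_l-1)$, and $\nu_l\ge2$ for $l\le k$. By Jacobi's identity, the $i\times i$ minors of $(1-zY_l)^{-1}$ have degree at most $\nu_l-i$. So a $k\times k$ minor of $(1-zY)^{-1}$ can reach degree $b_k$ only by taking one row and one column from each of the first $k$ blocks. Write $Y_l^{\nu_l-1}=u_l\xi_l$ for $l\le k$, with a column $u_l$ and a row $\xi_l$ of length $n$. Then $\xi_iu_l=0$ for all $i,l$, and the coefficient of $z^{b_k}$ in $\bigwedge^k(1-zY)^{-1}$ is the rank one operator
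\[
(u_1\wedge\cdots\wedge u_k)(\xi_1\wedge\cdots\wedge\xi_k).
\]
Thus, up to signs and a common nonzero scalar, the values of the $h_{b_k}(A|B)$ at $Y$ are the products $p_A\,p_{[n]\setminus B}$ of Pl\"ucker coordinates of the flag $\langle u_1,\ldots,u_k\rangle\subseteq\bigcap\ker\xi_l$. Conjugating $Y$ gives every flag of dimensions $k$ and $n-k$.

The pair $(A,B)$ is standard exactly when the tableau with columns $[n]\setminus B$ and $A$ is semistandard. Over any field, products of Pl\"ucker coordinates indexed by semistandard tableaux are linearly independent on the flag variety~\cite[Chapters 8 and 9]{Fu}. This is a contradiction.
\end{proof}

\section{The invariants that are needed}\label{s:invariants}

Restriction to diagonal matrices and Corollary~\ref{c:transfer} show that $\sigma_j\in\m\Jl$ if and only if $e_j\in\m\Il$. The invariants have distinct degrees. So Theorem~\ref{t:main} follows from Proposition~\ref{p:basis} and the next statement.

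\begin{proposition}[Essential degrees]\label{p:invariants}
For $1\le j\le n$, we have $e_j\notin\m\Il$ if and only if $j\in E_\lm$.
\end{proposition}

Fix $j$ and write $j=aq$ with $q=q(j)$, so that $a\ne0$ in $K$. Let $\kappa$ be the largest integer in $[0,m]$ such that $\beta_i<j$ for all $1\le i\le\kappa$. Then
\[
j\in E_\lm\iff\kappa<\min(q,m).
\]
We need two lemmas.

\begin{lemma}\label{l:congruence}
If $|U|\le\kappa$, then $e_j([n]\setminus U)\equiv e_j$ modulo $\m\Il$.
\end{lemma}

\begin{proof}
By (\ref{e:eh}) it suffices to show that $h_j(U)\in\m\Il$. We use induction on $i=|U|$, starting from $h_j(\emptyset)=0$. If $j>b_i$, choose $u\in U$ and write $h_j(U)=h_j(U\setminus\{u\})+x_uh_{j-1}(U)$. Otherwise $j=b_i$ and $i$ is not steep. Then Part 2 of Lemma~\ref{l:reductions} writes $h_j(U)$ as a homogeneous combination of the $h_r(V)$ with $|V|<i$ and $b_{|V|}\le r\le j$. The terms with $r<j$ lie in $\m\Il$ by (\ref{e:I}), and those with $r=j$ do so by induction.
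\end{proof}

For $1\le s\le\mu_1$, let $\lm^{(s)}$ be obtained by subtracting $1$ from $\lm_s$ and sorting.

\begin{lemma}[Removing a variable]\label{l:colon}
Let $p>0$ and $n\ge2$. Setting $x_n=0$ maps $\Il$ onto $\I_{\lm^{(1)}}$, and
\[
(\Il:x_n)=\Il+\big(e_{b_i-1}(S)\ :\ 1\le i\le m,\ S\subseteq[n-1],\ |S|=n-i\big).
\]
\end{lemma}

\begin{proof}
Let $0\le k<m$, let $S\subseteq[n-1]$ have size $n-1-k$, and write $f_S=\prod_{i\in S}(t-x_i)=\sum w_rt^r$. The generators of $\Il$ say that $t^{d_{k+1}}$ divides $f_S$ and that $t^{d_k}$ divides $(t-x_n)f_S$. At $x_n=0$ they say that $t^{d_k-1}$ divides $f_S$. This proves the first claim. By Remark~\ref{r:dimension} and the recurrence for multinomial coefficients,
\begin{equation}\label{e:colon}
\dim R/(\Il:x_n)=\dim x_n(R/\Il)=\sum_{s=2}^{\mu_1}\dim K[x_1,\ldots,x_{n-1}]/\I_{\lm^{(s)}}.
\end{equation}

Let $\I^*$ be the ideal on the right in the statement. It lies in $(\Il:x_n)$, because $x_ne_{b_i-1}(S)=e_{b_i}(S\cup\{n\})-e_{b_i}(S)$. In $Q=R/\I^*$ we have $w_r=0$ for $r\le d_{k+1}$, and $w_{r-1}=x_nw_r$ for $r<d_k$.

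For $s\ge2$ put $Q_s=x_n^{s-2}Q/x_n^{s-1}Q$. This module is killed by the $w_r$ with $r<d_k-1$. If $s>\mu_{k+1}$ it is also killed by $w_{d_k-1}$, since $x_n^{s-2}w_{d_k-1}=w_{d_k+1-s}=0$. For $k=0$ we have $w_{d_0-1}=1$, so $Q_s=0$ for $s>\mu_1$. For $s\le\mu_1$ we have shown that $Q_s$ is a cyclic module over $K[x_1,\ldots,x_{n-1}]/\I_{\lm^{(s)}}$. So $\dim Q$ is at most the number in (\ref{e:colon}), and the two ideals are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:invariants}]
Suppose first that $\kappa\ge\min(q,m)$. If $\kappa=m$, then $j>\beta_m\ge n-m$. So $e_j([n]\setminus U)=0$ for $|U|=m$, and $e_j\in\m\Il$ by Lemma~\ref{l:congruence}. If $\kappa\ge q$, summing that lemma over all $U$ of size $q$ gives
\[
\Big(\binom nq-\binom{n-j}q\Big)e_j\in\m\Il.
\]
The scalar is the coefficient of $z^q$ in $(1+z)^{n-j}((1+z^q)^a-1)$, which is $a\ne0$. So again $e_j\in\m\Il$.

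Now suppose that $\kappa<\min(q,m)$. If $\kappa=0$, then $j\le b_1$, and the degree $j$ part of $\m\Il$ lies in $(e_1,\ldots,e_{j-1})$. This ideal does not contain $e_j$, as the $e_i$ form a regular sequence. So let $\kappa\ge1$, which forces $p>0$. Let $k$ be the least index with $b_k\ge j$. Then $2\le k\le\kappa+1\le q$.

\smallskip
\emph{Step 1: reduction to a special shape.} Replace $\mu$ by the partition
\[
(\mu_1,\ldots,\mu_{k-1},\ j-b_{k-1}+1,\ 1,\ldots,1)
\]
of $n$, whose $k$-th part lies between $2$ and $\mu_k$. This can only enlarge $\Il$ and $m$, so it is enough to treat the new partition. It has $b_i=j$ for $k\le i\le m$, and an index $i>k$ is steep exactly when $i\le j$.

We check that $\kappa<\min(q,m)$ still holds. If $k$ is now steep, the new value of $\kappa$ is $k-1$. Suppose it is not steep. Then the $k$-th part has not decreased, since an index with $\mu_k<\mu_{k-1}$ is always steep. So the old $\beta_k$ was $j-1$, and the old $\kappa$ was at least $k$. Thus $k<\min(q,m)\le j$, the index $k+1$ is steep, and the new value of $\kappa$ is $k$. In both cases the inequality holds.

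We now have $j=b_m=n-m+1$, and $1\le\kappa\le\min(j,n-j)$. The steep indices $i<m$ with $b_i=j$ are those with $\kappa<i\le\min(j,n-j)$. By Proposition~\ref{p:basis},
\begin{equation}\label{e:count}
\dim(\Il/\m\Il)_j=\varepsilon_n+\binom nj-\binom n\kappa,
\end{equation}
where $\varepsilon_n=0$ if $e_j\in\m\Il$, and $\varepsilon_n=1$ otherwise. All of this remains true, with the same $j$, $k$ and $\kappa$, when we append parts $1$ to $\mu$. This defines $\varepsilon_n$ for all larger values of $n$ as well.

\smallskip
\emph{Step 2: $\varepsilon_n=1$ for $n\ge a(2q-1)$.} For $1\le i<k$, the monotonicity of $\mu$ gives
\[
b_i-1\ge\frac ik(j-1)\ge\frac iq(aq-1)>ai-1.
\]
So $b_i>ai$. By (\ref{e:I}), the degree $j$ part of $\m\Il$ therefore lies in
\[
(e_1,\ldots,e_{j-1},\ x_1^{a+1},\ldots,x_n^{a+1}).
\]
Take new variables $y_1,\ldots,y_{2q-1}$. Send $a(2q-1)$ of the $x_i$ to the elements $\zeta y_l$, where $\zeta^a=1$, and send the others to $0$. Then $e_{ai}$ goes to $\pm e_i(y_1^a,\ldots,y_{2q-1}^a)$, and the remaining $e_r$ go to $0$.

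For a form of degree $j$ in the $y_l$, let $\theta$ be the sum of the coefficients of the monomials $\prod_{l\in L}y_l^a$ with $|L|=q$. It kills the multiples of each $y_l^{a+1}$. On a monomial multiple of $e_i(y_1^a,\ldots,y_{2q-1}^a)$, with $0<i<q$, its value is $0$ or $\binom{q-1+i}i$. On $e_q(y_1^a,\ldots,y_{2q-1}^a)$ its value is $\binom{2q-1}q$. By Lucas' theorem, these binomial coefficients are $0$ and $1$ in $K$, respectively. Hence $e_j\notin\m\Il$.

\smallskip
\emph{Step 3: $\varepsilon_{n+1}\le\varepsilon_n$.} Let $y=x_{n+1}$, and let $\I^+\subseteq R[y]$ be the ideal obtained by appending a part $1$ to $\mu$. By Lemma~\ref{l:colon}, setting $y=0$ gives a surjection
\[
\pi:(\I^+/\m\I^+)_j\longrightarrow(\Il/\m\Il)_j.
\]
Its kernel is the image of the degree $j$ part of $y(\I^+:y)$. By the same lemma, it is spanned by elements $y\,e_{j-1}(S)$ with $S\subseteq[n]$.

Let $V$ be the span of the square-free monomials of degree $j-1$ in $R$. By (\ref{e:I}), the ideal $\I^+$ contains all square-free monomials of degree $j$. So multiplication by $y$ defines a map $V\to\I^+/\m\I^+$, whose image contains $\ker\pi$. For $U\subseteq[n]$ with $|U|\le\kappa-1$, Lemma~\ref{l:congruence} gives
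\[
y\,e_{j-1}([n]\setminus U)=e_j([n+1]\setminus U)-e_j([n]\setminus U)\in\m\I^+.
\]
Part 2 of Lemma~\ref{l:ballot} now shows that $\dim\ker\pi\le\binom n{j-1}-\binom n{\kappa-1}$. Using (\ref{e:count}) for $n$ and $n+1$, we get
\[
\varepsilon_{n+1}+\binom{n+1}j-\binom{n+1}\kappa\le\varepsilon_n+\binom nj-\binom n\kappa+\binom n{j-1}-\binom n{\kappa-1}.
\]
The binomial coefficients cancel, so $\varepsilon_{n+1}\le\varepsilon_n$. By Step 2 and descending induction, $\varepsilon_n=1$ for our original $n$. This proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\section{Families of examples and other conjugacy classes}\label{s:examples}

\begin{example}
Let $\lm=(4,4,2,1)$. Then $(b_1,b_2,b_3,b_4)=(4,6,7,8)$, and all four indices are steep. The ideal $\Il$ needs $e_1,\ldots,e_4$, together with $10$, $44$ and $110$ complete symmetric polynomials of degrees $4$, $6$ and $7$. The remaining generators depend on $p$.
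\begin{center}
\begin{tabular}{l|c|c|c|c|c}
{\bf Characteristic}&$2$&$3$&$5$&$7$&other\\
\hline
{\bf Further generators}&$e_6,e_8$&$e_6$&$e_5$&$e_7$&none\\
{\bf Total}&170&169&169&169&168
\end{tabular}
\end{center}
In characteristic $0$ the reductions of~\cite{BFR} leave $177$ generators, and $168$ is the minimum found there by computer. For $\lm=(5,4,4,3)$ they leave $1384$, while Theorem~\ref{t:main} gives $4+15+1260=1279$.
\end{example}

\begin{example}[Collinear top cells]
Suppose that $\mu_2=\cdots=\mu_r$, and put $c=\mu_1-\mu_2+1$. The points $(k,b_k)$, $1\le k\le r$, lie on a line through $(0,c)$, and $k$ is steep exactly when $k\le c$. So the indices $c+1,\ldots,r$ contribute no generators to either ideal. This answers the last two questions of~\cite{BFR} affirmatively. For $\Jl$ in characteristic $0$ the answer also follows from~\cite{H}.
\end{example}

\begin{example}[The varieties $X^r=0$]
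Let $\mu=(r,\ldots,r,s)$ with $1\le s\le r<n$. The only steep index below $m$ is $1$. So $\Jl$ is minimally generated by the $\sigma_j$, $j\in E_\lm$, and the entries of $X^r$ other than the upper left one. This sharpens the theorem of~\cite{MWY}. For $r=2$, the set $E_\lm$ consists of $1$, $2$ and, if $p>0$, the powers of $p$ not exceeding $\lceil n/2\rceil$.
\end{example}

We end by extending Theorem~\ref{t:generation} beyond nilpotent matrices, using a standard degeneration. The second part is the statement of Eisenbud and Saltman~\cite{ES}, now in every characteristic.

\begin{corollary}[Conjugacy classes and rank varieties]\
\begin{enumerate}
\item Let $Y$ be any $n\times n$ matrix, and let $D_i(t)$ be the monic greatest common divisor of the $i\times i$ minors of $t-Y$. The ideal of the closure of the class of $Y$ is generated by the coefficients of the remainders of the $i\times i$ minors of $t-X$ on division by $D_i$, for $1\le i\le n$.
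\item Let $\nu$ be a partition of $n-c$, where $0\le c<n$. The ideal of the variety of matrices with $\dim\ker X^i\ge\nu_1+\cdots+\nu_i$ for all $i$ is generated by the coefficients of $t^r$, $r<d_k(\nu)$, in the minors of size $n-k$ of $t-X$, for $k\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each part let $\mathfrak a$ be the proposed ideal.

1. Let $\mu$ list the degrees of the invariant factors of $Y$, so that $\deg D_{n-k}=d_k(\lm)$ for $\lm=\mu'$. Let $\mathfrak p\supseteq\mathfrak a$ be the ideal of the class. Passing to forms of highest degree gives $\Jl=\Tl\subseteq\gr\mathfrak a\subseteq\gr\mathfrak p$. The class of $Y$ and the class $C_\lm$ both have dimension $n^2-\sum(2k-1)\mu_k$. Since $\Jl$ is prime, the inclusions are equalities, and $\mathfrak a=\mathfrak p$.

2. The zero set of $\mathfrak a$ is the stated variety, as one sees from the Jordan form. Put $\lm=(\nu,1^c)$. Then $\mathfrak a+(\sigma_1,\ldots,\sigma_c)=\Jl$. So forms $u_i$ giving a basis of $P/\Jl$ generate $P/\mathfrak a$ over $K[\sigma_1,\ldots,\sigma_c]$. For every $s\in K^c$, the ideal $\mathfrak a+(\sigma_1-s_1,\ldots,\sigma_c-s_c)$ is one of the prime ideals in Part 1. By the proof of that part, the $u_i$ remain independent modulo it. Thus, if $\sum c_i(\sigma_1,\ldots,\sigma_c)u_i$ vanishes on the variety, then $c_i(s)=0$ for all $i$ and $s$. Hence $\mathfrak a$ is radical.
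\end{proof}

\end{document}
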